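# Hyperelliptic Rauzy–Veech groups by a single descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Matheus and Yoccoz proved that each hyperelliptic Rauzy–Veech group is an explicit congruence subgroup. We give a short, self-contained proof of their exact statement, for both families of hyperelliptic components. The arithmetic reduces to one minimization of $\sum|2x_i-1|$ under the moves $(a,b)\mapsto(2a-b,a)$, followed by row reduction.

## 1. Statement and background

Vectors are columns, and $e_1,e_2,\dots$ is the standard basis. In any dimension, put
$$\mathbf 1=(1,\dots,1)^T,\qquad \alpha=(1,-1,1,\dots),\qquad \Omega_{ij}=\operatorname{sgn}(j-i).$$
Here $\alpha$ is a row, so $\alpha x$ is the alternating sum of $x$. Define
$$L_p=I-\Omega e_pe_p^T,\qquad\text{that is,}\qquad (L_pv)_k=v_k+\operatorname{sgn}(k-p)\,v_p .$$
For $d\ge2$, let $G_d$ be the group of $d\times d$ matrices generated by $L_1,\dots,L_d$, and let
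$$\Gamma_d=\{B\in SL_d(\mathbb Z):\ B\Omega B^T=\Omega,\ \ B\text{ permutes }\mathbf 1,e_1,\dots,e_d\text{ modulo }2\}.$$

Let $RV_d$ be the group generated by the matrices of loops in the hyperelliptic Rauzy diagram on $d$ letters; the definition is recalled in §5. It corresponds to $\mathcal H^{\rm hyp}(2g-2)$ if $d=2g$, and to $\mathcal H^{\rm hyp}(g-1,g-1)$ if $d=2g+1$. The absolute homology lattice is $H=\mathbb Z^d/\ker\Omega$, with intersection form $u^T\Omega w$. A matrix $B$ acts on it through $B^T$.

**Theorem** (Avila–Matheus–Yoccoz [AMY, Theorems 1.1 and 2.9]). *For every $d\geq 2$,*
$$RV_d=G_d=\Gamma_d .$$
*The image of this group in $Sp(H)\cong Sp(2g,\mathbb Z)$ contains the level two congruence subgroup, and so has finite index.*

In particular the image is Zariski dense, as Zorich conjectured. Our letters $1,\dots,d$ are the letters $1-d,3-d,\dots,d-1$ of [AMY].

### Previous proofs

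There are two proofs in [AMY]. The first is a simultaneous induction on three theorems, through twelve intermediate statements, with different induction steps for even and odd $d$. It uses generators of $SL_2(\mathbb Z)$, formulas for embedded copies of that group, and a specially constructed word for a central element of a stabilizer.

The second passes through Dehn twists and invokes A'Campo's theorem on the monodromy of hyperelliptic curves [AC]. For that theorem and its generalizations, see also [M, Lemma 8.12], [W] and [J]. Brendle and Margalit [BM, Theorem 3.3] give a short proof of it and extend it to the unreduced Burau representation at $t=-1$; see also [BPS]. Their proof quotes a generating set of the level two congruence subgroup and realizes each generator by curves on a surface. Gutiérrez-Romo [G] also starts from generators of that subgroup to treat the non-hyperelliptic components.

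### What is new

The contribution is the proof. It needs no generators for any arithmetic group, no topology, and no result of the papers above. It has two main steps.

1. One minimization, with the height centred at $\frac12$, reduces a vector to $e_1$ (Lemma 1). It uses neither induction on the dimension nor cases according to its parity.
2. For matrices fixing $\mathbf 1$, clearing the first column also clears the first row (Proposition 2). So there is no stabilizer extension to analyse.

The parity of $d$ enters the proof of $G_d=\Gamma_d$ only in normalizing one alternating sum, in §4.

Some ingredients have precedents. The statement of Lemma 1 is a special case of the orbit classification of Nakamura, Nakanishi, Satoh and Wada [NNSW]. They use a descent on triples, an induction for odd lengths, and a further argument for even lengths. The standard device of sliding a pair of equal entries also appears there. Proposition 2 is the known description of the integral Burau image [AC, BM, BPS]. The matrix $S$ in its proof, and its use to show that $\alpha$ is invariant, appear in Sierra–Wahl [SW, §2]. Section 5 is a shortened form of the computation in [AMY, §2], which rests on Rauzy's description of the diagram [R]. As in [G, §2], we follow a letter that has not yet lost.

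## 2. The descent

For $1\le i<n$, let $\sigma_i$ act on $\mathbb Z^n$ by replacing the entries $(a,b)$ in positions $i,i+1$ with $(2a-b,a)$. Its inverse replaces them with $(b,2b-a)$. Thus we may reflect either of two neighbouring entries in the other, provided that we then exchange their positions. Let $\Sigma_n$ be the group generated by the $\sigma_i$.

**Lemma 1.** *Let $n\ge2$, and let $x\in\mathbb Z^n$ satisfy:*

- *(i) $\alpha x=1$;*
- *(ii) exactly one entry of $x$ is odd;*
- *(iii) the differences $x_i-x_j$ have greatest common divisor $1$.*

*Then some element of $\Sigma_n$ takes $x$ to $e_1$.*

*Proof.* The moves preserve (i)–(iii), so we may assume that $x$ minimizes $\sum|2x_i-1|$ in its orbit. Call an integer *high* if it is $\ge1$ and *low* if it is $\le0$. We use two observations.

**(A)** *In a minimizer, two neighbours that are both high or both low are equal.* Otherwise, reflect the one farther from $\frac12$ in the nearer one. Their distances $0<r<s$ from $\frac12$ become $r$ and $|2r-s|<s$.

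**(B)** *A pair of equal neighbours can slide past any entry, in either direction:*
$$(a,a,b)\longleftrightarrow(a,2a-b,a)\longleftrightarrow(b,a,a).$$
A slide only permutes the entries, so it takes minimizers to minimizers.

Slide equal pairs to the right end, one at a time, until
$$x=(z,\ a_1,a_1,\ \dots,\ a_k,a_k),\qquad k\ge0,$$
where the string $z$ has no equal neighbours. By (A), the entries of $z$ are alternately high and low. Hence
$$1=\alpha x=\alpha z=\pm\sum|z_i|,$$
with the plus sign exactly when $z_1$ is high. This forces $z=(1)$ or $z=(1,0)$.

Each pair $a_j,a_j$ can be slid next to $z_1=1$. Since $a_j\neq1$ by (ii), observation (A) shows that $a_j$ is low. So all entries of $x$ after the first are low, and (A) gives $x=(1,a,\dots,a)$ with $a\le0$. By (iii), $a=0$. ∎

For example, two slides and two reflections give
$$(1,0,2,2)\to(1,2,2,0)\to(0,1,2,0)\to(0,0,1,0)\to(1,0,0,0).$$

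## 3. Row reduction

We first record the easy inclusions
$$\Sigma_d\subset G_d\subset\Gamma_d. \tag{1}$$

For the first, write $(v_p,v_{p+1})=(a,b)$. Both $L_pL_{p+1}$ and $\sigma_pL_p$ replace these entries with $(a-b,a)$, and add $\operatorname{sgn}(k-p)\,a$ to every other entry $v_k$. So $\sigma_p=L_pL_{p+1}L_p^{-1}$.

For the second, put $N=\Omega e_pe_p^T$. Then $N^2=0$, so $\det L_p=1$ and
$$L_p\Omega L_p^T=(I-N)(I+N)\Omega=\Omega.$$
Modulo $2$, the matrix $L_p$ exchanges $e_p$ with $\mathbf 1$ and fixes the other $e_q$.

**Proposition 2.** *Let $K_n$ be the group of $A\in GL_n(\mathbb Z)$ that satisfy $A\mathbf 1=\mathbf 1$ and $A\Omega A^T=\Omega$ and are congruent modulo $2$ to a permutation matrix. Then $K_n=\Sigma_n$.*

*Proof.* Both groups are trivial for $n=1$, so let $n\ge2$. Each $\sigma_i$ fixes $\mathbf 1$, so (1) gives $\Sigma_n\subset K_n$.

Conversely, let $A\in K_n$. The matrix $S=\Omega+\mathbf 1\mathbf 1^T$ is upper triangular, with $1$'s on the diagonal and $2$'s above it. It is invertible, and
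$$ASA^T=S,\qquad Se_1=e_1,\qquad S\alpha^T=(-1)^{n-1}\mathbf 1 .$$
The first identity shows that
$$\text{if $A$ fixes $Su$, then $A^T$ fixes $u$,} \tag{2}$$
because then $AS(A^Tu)=Su=ASu$. In particular $\alpha A=\alpha$.

The column $x=Ae_1$ therefore satisfies (i), and it satisfies (ii) by hypothesis. The vectors $e_1$ and $\mathbf 1$ are independent modulo every prime. Hence so are their images $x$ and $\mathbf 1$, which is (iii).

By Lemma 1, after multiplying $A$ on the left by an element of $\Sigma_n$, we may assume $Ae_1=e_1$. Then $A^Te_1=e_1$ by (2). So
$$A=\begin{pmatrix}1&0\\0&A'\end{pmatrix},\qquad A'\in K_{n-1}.$$
By induction, $A$ is a product of $\sigma_2^{\pm1},\dots,\sigma_{n-1}^{\pm1}$. ∎

## 4. Proof that $G_d=\Gamma_d$

Let $O$ be the set of primitive vectors $v\in\mathbb Z^d$ that are congruent modulo $2$ to one of $\mathbf 1,e_1,\dots,e_d$ and that, if $d$ is odd, satisfy $\alpha v=1$. It contains $\mathbf 1$.

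Every $B\in\Gamma_d$ preserves $O$. The only point to check is that $\alpha B=\alpha$ when $d$ is odd. In that case $\ker\Omega$ is spanned by $\alpha^T$, as one sees by subtracting consecutive rows of $\Omega$. The matrix $B^T$ preserves this line. On the quotient it induces a symplectic map, which has determinant $1$. Since $\det B=1$, it fixes $\alpha^T$.

**Lemma 3.** *Every $v\in O$ is taken to $\mathbf 1$ by some element of $G_d$.*

*Proof.* Define $\phi:\mathbb Z^{d+1}\to\mathbb Z^d$ by $\phi(x)=(x_1-x_2,\dots,x_1-x_{d+1})$. Directly from the definitions,
$$\phi(e_1)=\mathbf 1,\qquad \phi\sigma_1=L_1\phi,\qquad \phi\sigma_{p+1}=\sigma_p\phi\quad(1\le p<d).$$
By (1) and Lemma 1, it suffices to find $x$ satisfying (i)–(iii) with $\phi(x)=v$.

Take $x=(c,c-v_1,\dots,c-v_d)$, with $c$ odd if $v\equiv\mathbf 1\pmod 2$ and $c$ even otherwise. Then (ii) and (iii) hold. If $d$ is odd, then $\alpha x=\alpha v=1$. If $d$ is even, then $\alpha x=c+\alpha v$. This is odd by (ii), so changing $c$ by an even integer makes it $1$. ∎

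Now let $B\in\Gamma_d$. Then $B\mathbf 1\in O$, so Lemma 3 gives $C\in G_d$ with $CB\mathbf 1=\mathbf 1$. The matrix $CB\in\Gamma_d$ then permutes $e_1,\dots,e_d$ modulo $2$. Hence
$$CB\in K_d=\Sigma_d\subset G_d,$$
and so $B\in G_d$. With (1), this proves $G_d=\Gamma_d$. ∎

This is Theorem 2.9 of [AMY]. Lemma 3 also gives their Theorems 2.10 and 2.11: the orbit of $e_p$ is $(-1)^{p-1}O$.

**The action on absolute homology.** We have $\mathbb Z^d=\mathbb Z^{2g}\oplus\ker\Omega$, where $\mathbb Z^{2g}$ is spanned by $e_1,\dots,e_{2g}$. This identifies $H$ with $\mathbb Z^{2g}$, carrying the form $\Omega$ of size $2g$. Expansion along the first row shows that its Pfaffian is $1$, so $Sp(H)\cong Sp(2g,\mathbb Z)$.

Take an element of $Sp(H)$ congruent to $I$ modulo $2$, and extend it by the identity on $\ker\Omega$. The transpose of the extension lies in $\Gamma_d$. So the image of $\Gamma_d$ in $Sp(H)$ contains the level two subgroup, and is the full preimage of its reduction modulo $2$. That reduction is the image of the symmetric group on $\{\mathbf 1,e_1,\dots,e_d\}$, since the $L_p$ induce the transpositions $(\mathbf 1\ e_p)$.

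## 5. Proof that $RV_d=G_d$

It remains to read off the generators $L_p$ from the Rauzy diagram.

A vertex of the diagram is a pair of orderings of $1,\dots,d$, called the top and bottom rows. In the move $\mathsf t$, the last letter $w$ of the top row *wins* and the last letter $\ell$ of the bottom row *loses*. The letter $\ell$ is then moved, within the bottom row, to the place just after $w$. The move $\mathsf b$ is the same with the rows exchanged. In both cases the matrix of the move is $I+e_\ell e_w^T$: it adds the winner's coordinate to the loser's.

The hyperelliptic diagram is generated from
$$\pi^*=\begin{pmatrix}1&2&\cdots&d\\ d&d-1&\cdots&1\end{pmatrix}.$$
A word $W$ in $\mathsf t,\mathsf b$, read from left to right, describes a path from $\pi^*$. Let $B_W$ be the product of its matrices, with later moves on the left. The group $RV_d$ is generated by the $B_W$ for which $W$ is a loop. (Every arrow lies on an oriented cycle, because the moves are invertible. So allowing arrows to be traversed backwards gives the same group.)

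**Short words.** Call a word $U$ *short* if $|U|\le d-2$. For such a word put
$$p=1+\#_{\mathsf t}U,\qquad q=d-\#_{\mathsf b}U,\qquad m=q-p=d-1-|U|\ge1 .$$
By induction on $|U|$, the rows at the end of $U$ have the form
$$\text{top: }\ \dots,p,X,p+1,\dots,q\qquad\qquad \text{bottom: }\ \dots,q,Y,q-1,\dots,p,$$
where the string $X$ is empty unless $U$ ends in $\mathsf b$, and $Y$ is empty unless $U$ ends in $\mathsf t$. Indeed, if $U\mathsf t$ is short, its last move has loser $p$ and replaces $(p,X,Y)$ with $(p+1,\varnothing,pY)$. The move $\mathsf b$ is symmetric.

In particular, none of the letters $p,\dots,q$ has lost along $U$, and the only short loop is the empty word.

**Cycles.** Suppose that $U$ is short and does not end in $\mathsf t$. Then $Y$ is empty, so a further $\mathsf t^m$ rotates the last $m$ letters of the bottom row back to their places. This cycle has matrix $I+(e_p+\dots+e_{q-1})e_q^T$. We claim that
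$$e_q^TB_U=e_q^T,\qquad B_U\Omega e_q=e_p+\dots+e_{q-1}.$$

The first identity holds because $q$ has not lost. For the second, follow the vector $\Omega e_q$ along $U$. Since $U$ is empty or ends in $\mathsf b$, each of its moves starts at a vertex whose last letters $p',q'$ satisfy $p'<q<q'$. Inductively, the vector at that vertex is
$$e_{p'}+\dots+e_{q-1}-e_{q+1}-\dots-e_{q'} .$$
The move adds one of the two extreme coefficients to the other, which deletes the loser's term. This proves the claim, and therefore
$$B_{U\mathsf t^m}=B_U(I+\Omega e_qe_q^T)=B_UL_q^{-1}. \tag{3}$$

Symmetrically, if $U$ is short and does not end in $\mathsf b$, then $\mathsf b^m$ is a cycle with matrix $I+(e_{p+1}+\dots+e_q)e_p^T$. Here $B_U\Omega e_p=-(e_{p+1}+\dots+e_q)$, so
$$B_{U\mathsf b^m}=B_UL_p. \tag{4}$$

**Loops.** Any word $W$ that is not short begins with some $U\mathsf t^m$ or $U\mathsf b^m$ as above: take its first $d-1$ moves and split off their final run of equal moves. Deleting this cycle preserves the endpoint. By (3) and (4), it multiplies $B_W$ on the right by some $L_r^{\pm1}$. Repeating, we reduce any loop to a short loop, which is empty. Hence $RV_d\subset G_d$.

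Conversely, by (4) the loop $\mathsf b^{d-1}$ has matrix $L_1$. By (3), the loop $\mathsf b^{d-q}\mathsf t^{q-1}\mathsf b^{q-1}$ has matrix $L_1L_q^{-1}$ for $2\le q\le d$. Hence $G_d\subset RV_d$, and the Theorem is proved. ∎

## References

Numbering of cited results follows the arXiv versions, where these exist.

[AC] N. A'Campo, *Tresses, monodromie et le groupe symplectique*, Comment. Math. Helv. 54 (1979), 318–327.

[AMY] A. Avila, C. Matheus, J.-C. Yoccoz, *Zorich conjecture for hyperelliptic Rauzy–Veech groups*, Math. Ann. 370 (2018), 785–809.

[BM] T. Brendle, D. Margalit, *The level four braid group*, J. Reine Angew. Math. 735 (2018), 249–264; arXiv:1410.7416.

[BPS] W. Bloomquist, P. Patzt, N. Scherich, *Quotients of braid groups by their congruence subgroups*, arXiv:2209.09889.

[G] R. Gutiérrez-Romo, *Classification of Rauzy–Veech groups: proof of the Zorich conjecture*, Invent. Math. 215 (2019), 741–778; arXiv:1706.04923.

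[J] W. A. M. Janssen, *Skew-symmetric vanishing lattices and their monodromy groups*, Math. Ann. 266 (1983), 115–133.

[M] D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.

[NNSW] T. Nakamura, Y. Nakanishi, S. Satoh, K. Wada, *Hurwitz equivalence in the universal dihedral quandle*, arXiv:2410.11599.

[R] G. Rauzy, *Échanges d'intervalles et transformations induites*, Acta Arith. 34 (1979), 315–328.

[SW] I. Sierra, N. Wahl, *Homological stability for symplectic groups via algebraic arc complexes*, arXiv:2411.07895.

[W] B. Wajnryb, *On the monodromy group of plane curve singularities*, Math. Ann. 246 (1980), 141–154.
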